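# Branching laws for Flensted-Jensen representations by averaging over a collar

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the branching theorem of Ørsted and Speh for the restriction of discrete series of a real hyperboloid from $SO_o(p,q)$ to $SO_o(p-1,q)$ and $SO_o(p,q-1)$. Instead of restricting functions to the smaller hyperboloid, we average them over a thin one-sided collar. The resulting operator is bounded on $L^2$ by the Cauchy–Schwarz inequality, and it is nonzero because one integrand has constant sign. The same collar gives the convergence and continuity of the period integrals.

## 1. The theorem

Let $p,q\ge4$, $G=SO_o(p,q)$, $K=SO(p)\times SO(q)$, and
$$X=\{\xi=(x,y)\in\mathbb R^p\times\mathbb R^q:\ B(\xi,\xi)=1\},\qquad B(\xi,\xi)=|y|^2-|x|^2 .$$
Put $r=|y|$, so that $r\ge1$ on $X$. We form $L^2(X)$ with the invariant measure. Its space of smooth vectors $L^2(X)^\infty$ consists of the smooth functions $f$ with $Df\in L^2(X)$ for all $D\in U(\mathfrak g)$, topologized by the seminorms $\|Df\|$. On the smooth vectors of an irreducible subrepresentation this is the Casselman–Wallach topology. Throughout, $\operatorname{Hom}$ means continuous homomorphisms.

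**The representations.** For an integer $a\ge0$, let $\mathcal H^a$ be the space of homogeneous harmonic polynomials of degree $a$ on $\mathbb R^q$. The Flensted-Jensen functions are the restrictions to $X$ of the elements of
$$\mathcal F_a=\{h(y)\,r^{2-q-2a}:h\in\mathcal H^a\}.$$
Suppose that $\lambda:=a-1+\frac{q-p}2>0$. Then $U(\mathfrak g)\mathcal F_a$ is the space of $K$-finite vectors of an irreducible closed subrepresentation $W_a\subset L^2(X)$, with minimal $K$-type $\mathcal F_a$. This is the *Flensted-Jensen representation* with parameter $\lambda$; see [FJ], [St], or the summary in [K3, §2]. This description defines the objects in the theorem, and it is all we use about them.

**The subgroups.** We single out one coordinate $t$, with unit vector $e$. Let $G'=SO_o(p',q')$ be the connected stabilizer of $e$, and let $X'=X\cap\{t=0\}$. Let $W'_b\subset L^2(X')$ be a Flensted-Jensen representation of $G'$, with minimal type $\mathcal F'_b$ and parameter $\lambda'=b-1+\frac{q'-p'}2>0$. There are two cases, and in each we define a sign $\varepsilon$ and an integer $k$.

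| Case | $t$ | $(p',q')$ | $\varepsilon$ | $k$ |
|---|---|---|---|---|
| I | $x_p$ | $(p-1,q)$ | $-1$ | $b-a=\lambda'-\lambda-\frac12$ |
| II | $y_q$ | $(p,q-1)$ | $+1$ | $a-b=\lambda-\lambda'-\frac12$ |

Along $X'$, the vector $e$ is tangent to $X$ and normal to $X'$. So we may consider the period integrals
$$I_0(f,u)=\int_{X'}f\,u,\qquad I_1(f,u)=\int_{X'}(\partial_tf)\,u .$$

**Theorem.**

**(A)** *If $k\ge0$, then $\operatorname{Hom}_{G'}(W_a^\infty,W_b'^\infty)\neq0$. In fact there is a nonzero bounded $G'$-map $W_a\to W'_b$.*

**(B)** *In Case I, if $\operatorname{Hom}_{G'}(W_a^\infty,W_b'^\infty)\neq0$, then $k\ge0$.*

**(C)** *For $\delta=0,1$, the integral $I_\delta$ converges absolutely and is a continuous $G'$-invariant bilinear form on $L^2(X)^\infty\times L^2(X')$. Its restriction to $W_a^\infty\times W_b'^\infty$ is zero if $k-\delta$ is odd. It is nonzero if $k-\delta$ is even and $k\ge0$.*

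**(D)** *Let $k-\delta$ be even. In Case I, $I_\delta$ is nonzero on the minimal types $\mathcal F_a\times\mathcal F'_b$ if and only if $k=0$. In Case II, it is nonzero on them if and only if $k\ge0$.*

**Relation to the statements of Ørsted and Speh.** We use the numbering of the July 2019 arXiv version of [ØS1]. There, Cases I and II are the groups $G^1$ and $G^2$, and the representations are called $W(\lambda)$, $V(\nu)$ and $U(\mu)$. The condition $k\ge0$ is interlacing "of infinite type 1" in Case I and "of finite type" in Case II.

- (A) contains their Branching Theorem 4.2 and Theorem 4.4(2). In Case I they treat only $k=0$.
- (B) is their Theorem 4.4(1).
- (C) and (D) give their results on periods, Proposition 3.2 and Theorem 3.8.

Theorems 1.1 and 1.2 of [ØS1] summarize these results. Three points in that version need correcting.

1. Its introduction interchanges the two subgroups. We follow the body of the paper, as (B) shows one must.
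2. It prints $a=\lambda-1+\frac{p-q}2$ in place of $a=\lambda+1+\frac{p-q}2$. This does not affect $a-b$.
3. In Case II it asserts that $I_0$ is nonzero for every $k\ge0$. For odd $k$ the integrand is an odd function, so $I_0=0$. By (D), a continuous invariant form that is nonzero on the minimal types still exists, namely $I_1$.

## 2. Earlier proofs, and what is new

Ørsted and Speh [ØS1] first define the period on $K$-finite vectors, using decay estimates. To reach smooth vectors, they use the Casselman–Wallach theory to write each one as a convolution with a Schwartz function on $G$. They then estimate translates of the Flensted-Jensen function by comparing two ellipsoids. Finally, they use Langlands parameters to prove self-duality.

The strongest known results are due to Kobayashi. He found the full unitary branching law in Case I [K1]. He also determined the whole discrete spectrum for every subgroup $O(p',q')\times O(p'',q'')$ [K3], which includes (A). The proof in [K3] divides $X$ into invariant regions and solves the eigenvalue equation in the transverse variable by Jacobi functions. One must then show that the resulting functions are $L^2$ solutions on all of $X$. That method also yields operator norms and exhaustion of the discrete spectrum, which are not part of the theorem above.

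In later work, [ØS2] treats unitary groups using Jacobi polynomials and Kobayashi's results. Convergence and non-vanishing theorems for periods on general reductive symmetric spaces are announced in [KS, §6]. In [K4], translation functors carry branching multiplicities from one nonsingular parameter to others.

**What is new here is the proof**, together with the parity correction above. There are two simplifications.

- For (A), it is unnecessary either to restrict functions to $X'$ or to find the correct transverse eigenfunction. The indicator function of a short interval, followed by an orthogonal projection, is enough.
- Convergence of the periods has nothing to do with discrete series. It holds on all of $L^2(X)^\infty$, by the fundamental theorem of calculus.

We solve no differential equation and evaluate no integral. We use no asymptotic expansion, globalization theorem, Langlands parameter or previously known branching law.

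The ingredients are classical. Differentiating exterior harmonics is Maxwell's construction of multipoles. The collar coordinates are those of Kobayashi's analysis on principal orbits [K2], [K3]. Normal derivatives are used in branching problems in [JV] and [ØV]. Sobolev estimates for smooth vectors on homogeneous spaces appear in [Be].

## 3. One test function

A function on $\mathbb R^q\setminus\{0\}$ that is homogeneous of degree $2-q-a$ is harmonic exactly when its restriction to the unit sphere has Laplace eigenvalue $-a(a+q-2)$. So $\mathcal F_a$ is the space of all harmonic functions of that degree of homogeneity. Consequently
$$\partial_{y_j}\mathcal F_a\subset\mathcal F_{a+1}.\tag{1}$$

Put $w=y_1+iy_2$. On $X'$ we use the function $\varphi=w^b\,r^{2-q'-2b}$. Both $\varphi$ and $\bar\varphi$ lie in $\mathcal F'_b$.

**Lemma 1.** *Let $k\ge0$, and let $\delta\in\{0,1\}$ have the parity of $k$. Then $U(\mathfrak g)\mathcal F_a$ contains a function*
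$$\psi=w^b\,r^{-m}P(t/r),$$
*where $m$ is an integer and $P$ is a real polynomial with $P^{(\delta)}(0)\ne0$. In Case II, and in Case I when $k=0$, we have $\psi\in\mathcal F_a$.*

*Proof.* Put $c=\min(a,b)$ and $\sigma=q-2+2c>0$, so that $w^cr^{-\sigma}\in\mathcal F_c$.

In Case II take $\psi=\partial_t^k(w^br^{-\sigma})$. It lies in $\mathcal F_a$ by (1). Here
$$\partial_tw=0,\qquad\partial_tt=1,\qquad\partial_tr=t/r .$$

In Case I take $\psi=Z^k(w^ar^{-\sigma})$, where $Z=w\partial_t+t(\partial_{y_1}+i\partial_{y_2})\in\mathfrak g_{\mathbb C}$. Here
$$Zw=0,\qquad Zt=w,\qquad Zr=w\,t/r .$$

The two sets of rules differ only by the factor $w$. In both cases induction gives $\psi=w^br^{-\sigma-k}P_k(t/r)$, where
$$P_0=1,\qquad P_{j+1}(s)=(1-s^2)P_j'(s)-(\sigma+j)\,sP_j(s).$$
The same induction with $r=\sqrt{1+t^2}$ shows that $P_j(0)$ is the $j$-th derivative of $(1+t^2)^{-\sigma/2}$ at $0$. For even $j$ this equals $j!\binom{-\sigma/2}{j/2}\neq0$. For odd $k$, the recursion gives $P_k'(0)=P_{k+1}(0)\ne0$. ∎

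## 4. The collar: proof of (A)

The map
$$\Phi(z,t)=\sqrt{1-\varepsilon t^2}\;z+te\qquad(z\in X',\ |t|<1)$$
is a $G'$-equivariant diffeomorphism onto $X\cap\{|t|<1\}$. In these coordinates the invariant measure of $X$ has a smooth positive density with respect to $dz\,dt$. The density is $G'$-invariant and $G'$ is transitive on $X'$, so it depends only on $t$. Writing $f_t(z)=f(\Phi(z,t))$, we obtain
$$\int_0^{1/2}\|f_t\|_{L^2(X')}^2\,dt\le C\,\|f\|^2_{L^2(X)}.\tag{2}$$

Take $\psi$ and $P$ from Lemma 1. Since $P\neq0$, we can choose $0<\eta\le\frac12$ so that $P$ has no zero in $(0,\eta]$. Let $\operatorname{pr}$ be the orthogonal projection of $L^2(X')$ onto $W'_b$, and define
$$Tf=\operatorname{pr}\int_0^\eta f_t\,dt .$$
This operator commutes with $G'$. By (2) and the Cauchy–Schwarz inequality, it is bounded from $L^2(X)$ to $W'_b$.

For $0<t\le\eta$ we have
$$\psi_t(z)\,\overline{\varphi(z)}=|w(z)|^{2b}\cdot(\text{a positive function})\cdot P(t/r),$$
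where $r=r(\Phi(z,t))\ge1$. Thus $t/r\in(0,\eta]$. The product therefore has constant sign and is nonzero almost everywhere. Hence
$$\langle T\psi,\varphi\rangle=\int_{X'}\int_0^\eta\psi_t(z)\,\overline{\varphi(z)}\,dt\,dz\neq0 .$$

So $T$ is a nonzero bounded $G'$-map $W_a\to W'_b$. Such a map preserves $G'$-smooth vectors, and $\|DTf\|\le\|T\|\,\|Df\|$ for $D\in U(\mathfrak g')$. It therefore restricts to a continuous map $W_a^\infty\to W_b'^\infty$, which is nonzero on $\psi$. ∎

## 5. Proof of (B)

In Case I we have $SO(q)\subset G'$. Let $E$ be the projection onto the $SO(q)$-type $\mathcal H^b$, given by integration against its character. Assume $b<a$. We claim that $EW_a=0$.

Since $\mathfrak g$ acts by linear vector fields, and $F\in\mathcal F_a$ does not depend on $x$, every element of $U(\mathfrak g)\mathcal F_a$ is a sum of terms
$$x^\beta y^\gamma\,\partial_y^\alpha F,\qquad F\in\mathcal F_a,\quad|\beta|+|\gamma|=|\alpha| .$$
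The $SO(q)$-orbits in $X$ are the spheres on which $x$ is constant. On each of them, $\partial_y^\alpha F$ is a spherical harmonic of degree $a+|\alpha|$, by (1). It is therefore orthogonal to all polynomials of smaller degree, in particular to $y^\gamma h$ for $h\in\mathcal H^b$. So $E$ kills each term, and the claim follows by density.

Now let $S\in\operatorname{Hom}_{G'}(W_a^\infty,W_b'^\infty)$. Then $ES=SE=0$, so the image of $S$ is orthogonal to $\mathcal F'_b$. Its closure is a proper invariant subspace of the irreducible representation $W'_b$. Hence $S=0$. ∎

## 6. The periods: proof of (C) and (D)

**Lemma 2.** *The maps $f\mapsto f|_{X'}$ and $f\mapsto(\partial_tf)|_{X'}$ are continuous from $L^2(X)^\infty$ to $L^2(X')$.*

*Proof.* Let $(Y_i)$ be a basis of $\mathfrak g$. We first show that, pointwise on $X'$,
$$\Big|\frac{d}{dt}f_t\Big|\le C\sum_i|(Y_if)_t|\qquad(0\le t\le\tfrac12).\tag{3}$$

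At $\xi=(x,y)=\Phi(z,t)$, the tangent vector $v=\partial_t\Phi$ equals $(e-\varepsilon t\xi)/(1-\varepsilon t^2)$. Since $|\xi|\ge1$ in the Euclidean norm, we have $|v|\le2|\xi|$. Put $\xi^*=(-x,y)$ and define the linear map
$$Y=\frac{B(\xi^*,\cdot)\,v-B(v,\cdot)\,\xi^*}{|\xi|^2}.$$
It is skew for $B$, so $Y\in\mathfrak g$. Since $B(\xi^*,\xi)=|\xi|^2$ and $B(v,\xi)=0$, we have $Y\xi=v$. The operator norm of $Y$ is at most $2|v|/|\xi|\le4$. Its coefficients in the basis $(Y_i)$ are thus bounded independently of $(z,t)$, which proves (3).

By the fundamental theorem of calculus, every $g\in C^1[0,\frac12]$ satisfies
$$|g(0)|^2\le4\int_0^{1/2}\big(|g|^2+|g'|^2\big)\,dt .$$
Apply this to $g(t)=f_t(z)$, integrate over $z\in X'$, and use (3) and (2). This gives
$$\|f|_{X'}\|^2\le C\Big(\|f\|^2+\sum_i\|Y_if\|^2\Big),$$
which is the first assertion. The second follows from (3) at $t=0$ and the first assertion applied to each $Y_if$. ∎

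*Proof of (C).* Absolute convergence and joint continuity follow from Lemma 2 and the Cauchy–Schwarz inequality. Invariance holds because $G'$ fixes $e$.

The map $\xi\mapsto-\xi$ commutes with $G$ and acts on $\mathcal F_a$ by $(-1)^a$. So it acts on $W_a$ by $(-1)^a$, and likewise on $W'_b$ by $(-1)^b$. The integrand of $I_\delta$ thus has parity $(-1)^{a+b+\delta}$, and $I_\delta=0$ when $k-\delta$ is odd.

If $k\ge0$ and $k-\delta$ is even, take $\psi$ from Lemma 1. At $t=0$ we have $\partial_tw=\partial_tr=0$. Therefore
$$I_\delta(\psi,\bar\varphi)=P^{(\delta)}(0)\int_{X'}|w|^{2b}\,r^{2-q'-2b-m-\delta}\neq0.\qquad∎$$

*Proof of (D).* Under the stated conditions $\psi\in\mathcal F_a$, so the last formula gives the non-vanishing.

For the converse, let $F\in\mathcal F_a$ and integrate first over the spheres in $X'$ on which $x$ is constant. On these, elements of $\mathcal F'_b$ are spherical harmonics of degree $b$.

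In Case I, $\partial_tF=0$ and $F$ is a spherical harmonic of degree $a$. So the integral vanishes unless $a=b$.

In Case II, $F$ and $\partial_tF$ agree on each such sphere with polynomials of degree at most $a$. So the integral vanishes if $b>a$. ∎
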